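# A Dichotomy for Accelerating Loops with Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acceleration replaces a loop by a formula for its transitive closure. For array loops, the known conditions under which this formula lies in a decidable logic are only sufficient. We give one that is necessary and sufficient. Consider a loop with polynomial updates whose indices advance by constant strides, at arbitrary symbolic distances from each other, and assume that no dependence cycle changes speed. Then exactly one of two cases occurs. In the first, the loop has a computable closed form in linear arithmetic with remainders, and safety is decidable for flat programs built from such loops. In the second, the loop defines multiplication when combined with copy loops like `a[i++] = a[j++]`, so no decidable logic can accelerate them together. An algebraic test decides which case applies. We also determine which linear combinations of cells may occur in loop guards. This extends the finite monoid theorem from integer loops to array loops and provides a converse.

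## 1 Introduction

Acceleration turns verification into a satisfiability problem. Each loop of a program without nested loops is replaced by a formula that describes any number of its iterations. The result is a decision procedure if these formulas belong to a decidable logic. For affine integer loops, the standard criterion is the *finite monoid property* of Boigelot [6] and of Finkel and Leroux [10]: if the update matrix has finitely many powers, then Presburger arithmetic suffices.

For array loops, a series of techniques handles classes that are defined by restrictions on reads and writes [1, 2, 7, 11, 14, 16]. The most recent one, by Frohn and Giesl [11], computes quantifier-free closed forms with $\lambda$s. When these techniques fail, it is unclear whether a better technique or a richer logic would help.

We answer this question for loops with constant strides, provided that values do not circulate between accesses of different speed. This proviso holds, e.g., whenever every index changes by at most $1$ per iteration. Among these loops there is a *largest* class that contains the copy loops and has a decidable safety problem. Membership in this class is decidable, and a single logic suffices to accelerate all of its members.

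## 2 Overview and Contributions

Consider a copy loop whose source and target may overlap, as in the decompression of LZ77 data:

```c
while (i < k) { a[i] = a[j]; i++; j++; }
```

If $j<i$, it reads what it wrote $i-j$ iterations earlier. As this distance is an input, the technique of [11] does not apply. Nevertheless, for $j<i$ the array after $n$ iterations is

$$\lambda c.\ \mathbf{if}\ (i\le c<i+n)\ \ a[\,j+((c-i)\bmod (i-j))\,]\ \ \mathbf{else}\ \ a[c].$$

The variable modulus leaves Presburger arithmetic, but it can be expressed in existential Presburger arithmetic with divisibility, which is decidable [5, 17].

Small changes of the assignment destroy decidability. In the following table, $i$ and $j$ are incremented in each iteration and $y$ is a scalar. All loops on the left may be combined freely. Each single loop on the right makes safety undecidable, together with the copy loop.

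| decidable | undecidable |
|---|---|
| $a[i]\gets a[j]+i-j$ | $a[i]\gets a[j]+1$ |
| $y\gets y+a[i]-a[i-3]$ | $y\gets y+a[i]-a[j]$ |
| $a[i]\gets y-a[j]$ | $a[i+1]\gets a[i]+a[i+1]$ |
| $(a[i],a[j])\gets(a[j],a[i])$ | $y\gets 2y$ |

To explain this boundary, we view a loop as a system of recurrences with symbolic delays, and describe it by a matrix of multivariate power series. If these series have a simple shape, remainders give a closed form. Otherwise, we use copy loops to prepare inputs on which the loop performs a multiplication.

Our contributions are **(1)** a decidable algebraic property of loops, called *tameness*, **(2)** closed forms and a decision procedure for tame loops that satisfy the proviso, **(3)** a proof that every loop that is not tame defines multiplication, and **(4)** a matching classification of guards.

**Outline:** Sect. 3 fixes the setting, and Sect. 4 introduces delay systems. Sect. 5 and 6 establish the two halves of the dichotomy, which is stated in Sect. 7. Sect. 8 discusses related work and Sect. 9 concludes. All proofs are in App. A.

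## 3 Preliminaries

**Arrays and Terms:** Programs have integer variables and arrays. An array of arity $k\ge0$ is a function $\mathbb Z^k\to\mathbb Z$. As in [11], scalar data are arrays of arity $0$. *Terms* are given by

$$e::=c\mid i\mid e+e\mid e-e\mid e\ \mathsf{div}\ c'\mid e\bmod e\mid x[e,\dots,e]\mid \mathbf{if}\ (e\le e)\ e\ \mathbf{else}\ e,$$

where $c$ and $c'>0$ are integer constants, $i$ is an integer variable, and $x$ is an array. The value of $e\bmod e'$ lies in $[0..e')$ if $e'>0$, and is $0$ otherwise. Terms are closed under replacing an array by $\lambda\vec c.\,e$ and $\beta$-reducing.

Every Presburger-definable set is effectively a finite union of linear sets [12]. By quantifier elimination, Presburger-definable functions and predicates can be written as terms.

**Loops:** Let $z$ be a vector of integer variables, the *counters*. An *access* has the form $u=x[Mz+c]$ with an integer matrix $M$ and an integer vector $c$. A *body* $B$ is a simultaneous assignment

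$$(z,\ell_1,\dots,\ell_q)\gets(z+d,\ r_1,\dots,r_q).$$

Here $d$ is a constant vector, the $\ell_s$ are distinct accesses, and the $r_s$ are integer polynomials in counters and accesses. If several $\ell_s$ address the same cell, the largest $s$ wins. $B$ is *affine* if all $r_s$ have degree at most $1$. We assume $d\ne0$, so that a guard can prescribe the number of iterations. This can be ensured by adding an unused counter.

The *stride* of $u$ is $\delta_u=Md$. The *copy loops* are the bodies $(\vec i,\vec j,x[\vec i])\gets(\vec i+\delta,\vec j+\delta,x[\vec j])$ with $\delta\neq0$.

**Example 1 (Running Example).** Let $B_{alt}$ be $(i,j,a[i])\gets(i+1,\ j+1,\ y-a[j])$, where $y$ has arity $0$.

**Definition 2 (Closed Form).** A *closed form* of $B$ consists of one term for each array $x$, over $z$, $n$, $\vec c$, and the initial arrays. For all $n\ge0$, its value is the content of $x[\vec c]$ after $n$ iterations.

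**Flat Programs:** *Flat programs* are built by sequential composition and non-deterministic choice from

- assignments of mod-free terms to integer variables or cells,
- non-deterministic assignments to integer variables,
- statements $\mathbf{assume}(\psi)$ and loops $\mathbf{while}\ \psi\ \mathbf{do}\ B$.

Here $\psi$ is a Presburger formula over the integer variables. Guards that read arrays are treated in Thm. 20. A program is *unsafe* if it has a complete run from some initial state. For a class $\mathcal C$ of bodies, $\mathsf{Safety}(\mathcal C)$ is the safety problem for flat programs whose bodies are copy loops or belong to $\mathcal C$, up to renaming.

**Dependences:** Fix initial counter values $z$ and number the iterations $t=0,1,\dots$. Let $u(t)$ be the cell that $u$ addresses in iteration $t$, and let $\mathit{val}_u(t)$ be its content before that iteration. We call $(u,t)$ a *position*. Its *last write*, if it exists, is the lexicographically largest $(t',s)$ with $0\le t'<t$ and $\ell_s(t')=u(t)$. It is Presburger-definable from $z$ and $t$.

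**Definition 3 (Steady Body).** A position without a last write has *depth* $0$. If $(u,t)$ has the last write $(t',s)$, take the maximal depth of a position $(u',t')$ with $u'$ occurring in $r_s$, or $0$ if there is no such $u'$. The depth of $(u,t)$ is this number, plus $1$ if $\delta_u\ne\delta_{\ell_s}$. A body is *steady* if the depth is bounded over all $z$, $u$, and $t$.

So a value passes between different strides only boundedly often. To recognize this, consider the *dependence graph*. It has an edge from $s$ to $s'$, labeled $u$, if $u$ occurs in $r_s$ and, for some $z$ and $t$, the last write of $(u,t)$ is made by $\ell_{s'}$. The edge *changes speed* if $\delta_u$ and $\delta_{\ell_{s'}}$ are distinct and are positive multiples of each other.

**Lemma 4 (Recognizing Steady Bodies).** *If no cycle of the dependence graph contains an edge that changes speed, then $B$ is steady.*

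This condition is decidable. It holds if all strides have entries in $\{-1,0,1\}$, so indices may run in opposite directions or cross each other in a matrix.

## 4 Delay Systems

In this section, $B$ is affine. Two accesses are *in step* if they have the same array and the same stride. Given $z$, we identify accesses that are in step and satisfy $u(0)=u'(0)$. The resulting classes are the *nodes*.

The *lag* $p_u$ of a node $u$ is the least $p\ge1$ such that $u(p)=u^+(0)$ for some node $u^+$ in step with $u$. This node $u^+$ is unique. If there is no such $p$, then $p_u=\infty$. A node of stride $0$ has lag $1$ and $u^+=u$.

**Definition 5 (Delay System).** We define an integer matrix $A$ and an affine map $f$ as follows. Let $w$ be a vector indexed by nodes, and let $p_u<\infty$. If $u^+$ contains a left-hand side, let $\ell_s$ be the last one, and let $(Aw+f(z))_u$ be $r_s$ with each access $v$ replaced by $w_v$. Otherwise, let $(Aw+f(z))_u=w_{u^+}$. Rows with $p_u=\infty$ are zero. For *data* $g_u(t)$, $0\le t<p_u$, the *solution* of the delay system $\mathcal D(z)$ is

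$$w_u(t)=\begin{cases}g_u(t)&\text{if }t<p_u,\\ \big(Aw(t-p_u)+f(z+(t-p_u)d)\big)_u&\text{if }t\ge p_u.\end{cases}\tag{Delay}$$

The *type* of $z$ consists of the nodes and the partial map $u\mapsto u^+$. It determines $A$ and $f$. There are finitely many types, each of them Presburger-definable. Replacing $z$ by $z+d$ changes neither the type nor the lags.

The delay system ignores interference between different strides. We call $(u,t)$ *overridden* if it has a last write $(t',s)$ with $t'\ge t-p_u$ and $\delta_{\ell_s}\ne\delta_u$.

**Lemma 6 (Bodies and Delay Systems).**

*(a) Let $g_u(t)$ be the initial content of $u(t)$. Then $\mathit{val}$ satisfies (Delay) at every position that is not overridden. The positions used on the right-hand side do not have larger depth.*

*(b) One can compute Presburger-definable functions $0=t_0\le\dots\le t_J$ of $z$ such that, with $t_{J+1}=\infty$, no position $(u,t)$ with $t_j+p_u\le t<t_{j+1}$ is overridden.*

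**Pieces:** We cover the counter values of each type by finitely many linear sets

$$z(\theta)=z_0+\theta_1z_1+\dots+\theta_mz_m,\qquad\theta\in\mathbb N^m,$$

called *pieces*. As types are invariant under adding $d$, we may assume $z_m=d$. We write $f(\theta,t)=f(z(\theta)+td)=f(\theta,0)+tf'$, where $f'$ is constant.

We identify $k\in\mathbb N^{m+1}$ with the function $k(\theta)=k_0+\sum_{i\ge1}k_i\theta_i$. On a piece, each finite lag is an affine function of $\theta$ with positive integer values. So it is such a $k$ with $k_0\ge1$.

A node $u$ with constant lag $p$ is replaced by nodes $u_0=u,u_1,\dots,u_{p-1}$ of lag $1$, which stand for $w_{u_j}(t)=w_u(t+j)$. Thus $w_{u_j}(t)=w_{u_{j+1}}(t-1)$ for $j<p-1$, and $u_{p-1}$ inherits the row of $u$. Afterwards, the set $S$ of *short* nodes consists of those with constant lag $1$. The set $L$ of *long* nodes consists of those with non-constant or infinite lag. We write $H=A_{SS}$, and $\sigma\in\mathbb Z^S$ for the data of the short nodes.

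**The Resolvent:** Let $X^k=X_0^{k_0}\cdots X_m^{k_m}$ and $X^\infty=0$. With $D=\mathrm{diag}(X^{p_u})$, the *resolvent* of the piece is

$$R=(I-DA)^{-1}=\sum_{j\ge0}(DA)^j .$$

Since $X_0$ divides $D$, its entries lie in $\mathbb Z[X_1,\dots,X_m][[X_0]]$. So we may substitute $Y$ for $X_0$ and $Y^{\theta_i}$ for $X_i$, which we indicate by a superscript $\theta$. With $G_u=\sum_{t<p_u}g_u(t)Y^t$, (Delay) is equivalent to

$$\sum_t w(t)Y^t=R^\theta\Big(G+D^\theta\sum_tf(\theta,t)Y^t\Big).\tag{Series}$$

The short columns of the identity $R(I-DA)=I$ read

$$R_{\bullet S}\,(I-X_0H)=I_{\bullet S}+R_{\bullet L}D_{LL}A_{LS}.\tag{Short}$$

**Example 7 (Delay System).** For $B_{alt}$, consider the piece $(i,j)=(1+\theta_1+\theta_2,\theta_2)$. The nodes $a[i]$, $v=a[j]$, and $y$ have the lags $\infty$, $p=1+\theta_1$, and $1$. We get $w_y(t)=w_y(t-1)$ and $w_v(t)=w_y(t-p)-w_v(t-p)$. Hence $R_{vv}=1/(1+X_0X_1)$.

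## 5 Closed Forms for Tame Loops

**Definition 8 (Tame Body).** A body is *tame* if it is affine and every piece satisfies the following conditions.

- **(T1)** $H$ has finitely many powers. Let $N\ge1$ be minimal with $H^N=H^{2N}$, and let $E=H^N$.
- **(T2)** For all nodes $u$ and long nodes $v$, the series $R_{uv}$ is a finite $\mathbb Q$-linear combination of series $X^a$ and $X^a/(1-X^b)$, where $a,b\in\mathbb N^{m+1}$ and $b\ge p_v$ componentwise. For $p_v=\infty$, this means that $R_{uv}$ is a polynomial.
- **(T3)** There is a rational vector $w^*(\theta,\sigma,t)$ that is affine in $(\theta,\sigma,t)$ on each residue class of $(\theta,t)$ modulo $N$, such that $Ew^*_S(\theta,\sigma,0)=E\sigma$ and the second line of (Delay) holds for all $t\in\mathbb Z$ and all nodes of finite lag.

(T1) is the finite monoid property for the part of the state that has a fixed size. (T2) implies that each value depends on boundedly many initial cells, which can be located with remainders. (T3) says that the effect of constants, counters, and persistent scalars can be subtracted.

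**Example 9 (Tameness).** In Ex. 7, we have $H=(1)$ and $R_{vv}=(1-X^p)/(1-X^{2p})$. (T3) holds with $w_y^*=\sigma$ and $w_v^*=\sigma/2$. In contrast:

- $y\gets2y$ violates (T1).
- $a[i+1]\gets a[i]+a[i+1]$ violates (T2), as $R_{a[i],a[i+1]}=X_0/(1-X_0)$ and $a[i+1]$ has infinite lag.
- $a[i]\gets a[j]+1$ violates (T3), as $w^*(t)=w^*(t-p)+1$ forces the average slope $1/p$, which takes infinitely many values.

**Lemma 10 (Deciding Tameness).** *Tameness is decidable, and the objects in (T1)–(T3) are computable.*

**Lemma 11 (Closed Forms for Delay Systems).** *If $B$ is tame, one can compute terms over $z$, $t$, and unary arrays $g_u$ for the solution of $\mathcal D(z)$.*

Lemma 6 transfers these terms to the loop. We restart the delay system at each $t_j$, and we obtain the overridden values by induction on their depth.

**Theorem 12 (Closed Forms for Tame Bodies).** *Every steady tame body has a closed form, which can be computed.*

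For $B_{alt}$ with $p=i-j>0$ and $i\le c<i+n$, the content of $a[c]$ after $n$ iterations is

$$\mathbf{if}\ \big((c-i)\bmod 2p<p\big)\ \ y-a[j+((c-i)\bmod p)]\ \ \mathbf{else}\ \ a[j+((c-i)\bmod p)].$$

## 6 Multiplication from All Other Loops

The results of this section do not require steadiness.

**Definition 13 (Wild Body).** A relation on integers is *$B$-definable* if some flat program, whose bodies are $B$ or copy loops, has the following property: a tuple of inputs is in the relation iff there is a complete run for some initial values of the other variables. $B$ is *wild* if multiplication on $\mathbb N$ is $B$-definable.

The $B$-definable relations include all Presburger relations and are closed under $\wedge$, $\vee$, and $\exists$. They also include divisibility. Given $e\ge1$ and $n\ge0$, set $a[0]$ to $0$ and copy with distance $1$ to clear $a[0..n]$. Then set $a[0]$ to $1$ and copy $n$ times with distance $e$. Now $a[n]=1$ iff $e\mid n$.

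With divisibility, very weak forms of non-linearity suffice. Part (a) of the next lemma is a variant of a result of Kosovskii [15].

**Lemma 14 (Sources of Multiplication).** *$B$ is wild in each of the following cases.*

*(a) There are a $B$-definable $\mathcal G\subseteq\mathbb N_{>0}\times\mathbb N$ and a constant $C$ such that $y\le Cx^2$ for all $(x,y)\in\mathcal G$, but $y/x$ is unbounded on $\mathcal G$.*

*(b) There are a function $\alpha$ on integer tuples, taking infinitely many rational values, and a $B$-definable relation $\mathcal M$ with two properties. First, $\mathcal M(\pi,x,y)$ implies $\pi\in\operatorname{dom}\alpha$ and $y=\alpha(\pi)x$. Second, for each $\pi\in\operatorname{dom}\alpha$ there is a $P\ge1$ such that $\mathcal M(\pi,x,\alpha(\pi)x)$ holds for all positive multiples $x$ of $P$.*

To find such relations, we run $B$ on simple inputs. Let $0\le\tau_0\le\tau_1<p_v$ and $e\ge1$. The *probe* $(v,\tau_0,\tau_1,e,h)$ is the data with $g_v(\tau)=h$ for all $\tau\in[\tau_0..\tau_1]$ with $\tau\equiv\tau_0\pmod e$, and with $0$ everywhere else.

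**Lemma 15 (Probing).** *Let $B$ be affine, and fix a piece and nodes $u,v$. The function that maps $(\theta,t,\tau_0,\tau_1,e,h)$ to the value $w_u(t)$ of the solution for this probe has a $B$-definable graph.*

If $B$ is not wild, Lemmas 14 and 15 bound the sums of the coefficients of $R^\theta_{uv}$ along arithmetic progressions, uniformly in $\theta$. The main work is to derive the multivariate structure (T2) from these univariate bounds.

**Theorem 16 (Tame or Wild).** *Every body that is not tame is wild.*

## 7 The Dichotomy

**Theorem 17 (Dichotomy).** *For a steady body $B$, the following are equivalent:*

1. *$B$ is tame.*
2. *$B$ has a closed form.*
3. *$\mathsf{Safety}(\{B\})$ is decidable.*
4. *$B$ is not wild.*

*It is decidable whether these conditions hold. Moreover, for every class $\mathcal C$ of steady bodies, $\mathsf{Safety}(\mathcal C)$ is decidable iff all members of $\mathcal C$ are tame.*

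In particular, tameness of a steady body does not depend on the choice of pieces. The negative half does not depend on our choice of terms either.

**Corollary 18 (No Other Logic Helps).** *Let $\mathcal L$ be a set of formulas that contains quantifier-free linear integer arithmetic with array reads and writes, and that is effectively closed under conjunction and renaming. If $\mathcal L$ expresses the $n$-fold iteration of the copy loops and of some body that is not tame, with $n$ a variable, then satisfiability for $\mathcal L$ is undecidable.*

This applies to $a[i+1]\gets a[i]+a[i+1]$, whose acceleration in an extended theory is left as future work in [11]. No such extension can be decidable if it also covers the copy loop. On the other hand, loops that only copy, swap, reverse, or initialize cells are harmless.

**Corollary 19 (Moving Data).** *If each right-hand side of $B$ is a single access or an affine function of the counters, then $B$ is tame.*

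**Guards:** An *observation* is an integer linear combination $\gamma$ of accesses. We count them among the accesses of $B$, even if they do not occur in its assignments. This does not affect steadiness, and all results above remain valid. On each piece, $\gamma$ is a row vector indexed by nodes. We call $\gamma$ *inert* if $\gamma R_{\bullet L}=0$ on every piece, which is decidable.

**Theorem 20 (Guards).** *Safety for the class of steady tame bodies remains decidable if guards are Presburger formulas over integer variables and inert observations. It becomes undecidable if the guards of one such body may use one observation that is not inert.*

**Example 21 (Limits).** Thm. 17 fails without steadiness. The body $(i,a[2i])\gets(i+1,a[i])$ is tame, as both nodes have infinite lag. If it starts at $i=x\ge1$ on an array whose only non-zero cell is $a[x]$, it marks exactly the cells $2^kx$. Existential arithmetic with addition and the relation $\exists k.\ y=2^kx$ is undecidable [19].

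## 8 Related Work

The closest work is that of Frohn and Giesl [11], from which we take the view of scalars as arrays, closed forms with $\lambda$s, and the restriction to constant strides. Their *a-solvable* loops read only cells that are unwritten or were written in the preceding iteration with the same stride. Those that fit our syntax are therefore steady, and Thm. 17 classifies them. Their technique also allows nested accesses and non-linear closed forms, but it does not cover symbolic dependence distances, and it is not a decision procedure.

Earlier techniques for arrays are [1, 14, 16]. Decidability results for classes of flat array programs appear in [2, 7]. These classes allow guards that scan arrays, but they restrict the accesses, so they are incomparable with ours. Thm. 20 shows that such guards cannot be added to the class of steady tame loops.

For affine bodies whose arrays all have arity $0$, tameness is the finite monoid property [6, 10]. One direction is their theorem, and the other holds because terms grow at most linearly in their inputs. All observations of such bodies are inert.

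Last writes are standard in array dataflow analysis [9]. Divisibility has been used before to verify parametric one-counter automata [13], and [8] draws a related boundary for flat programs with lists. Forcing a product by congruences and a size bound goes back to [15]. It also appears in the recent proof that existential Presburger arithmetic with divisibility is NEXP-complete [3]. Our proof of Thm. 16 uses a structure theorem of Bell and Smertnig [4].

## 9 Conclusion

For steady loops with constant strides, we determined exactly when acceleration into a decidable logic is possible in the presence of copy loops. Whenever some logic works, linear arithmetic with remainders does, and the closed form can be computed. For bodies that are not steady, tameness remains necessary, but we have no full classification. Data-dependent indices and the practical cost of the construction are also left open.

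## A Proofs

### Proof of Lemma 4

Follow a chain of last writes as in Def. 3. After its first step, it is a path in the dependence graph. We show that each edge between different strides occurs at most once on it, which bounds the depth.

Suppose that an edge labeled $u$ into $s'$ is used from time $t_1$ to $t_1'$, and again from $t_2$ to $t_2'$, where $t_1>t_1'\ge t_2>t_2'$. Then the edge lies on a cycle. Subtracting the two equations between cells gives $(t_1-t_2)\delta_u=(t_1'-t_2')\delta_{\ell_{s'}}$, with positive factors. As the edge does not change speed, the strides are equal. ∎

### Proof of Lemma 6

(a) Let $(u,t)$ not be overridden. By minimality of $p_u$, no access in step with $u$ addresses $u(t)$ in an iteration strictly between $t-p_u$ and $t$. So no write to $u(t)$ happens in these iterations.

If $t<p_u$, the cell therefore has its initial content. Otherwise, consider iteration $t-p_u$, in which $u^+$ addresses the cell. If the cell is written then, the winning left-hand side is in step with $u$, so it is the last $\ell_s$ in $u^+$. If the cell is not written then, $u^+$ contains no left-hand side, and $(u^+,t-p_u)$ has the same content and the same depth as $(u,t)$. The claim follows in both cases.

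(b) Let $t_{j+1}$ be the least $t$ such that some $(u,t)$ with $t\ge t_j+p_u$ is overridden. If there is none, let $t_{j+1}=t_j$. We bound the number of strict increases.

Let $p_u<\infty$, and let $(u,t)$ be overridden with last write $(t',s)$. Then the indices satisfy

$$t(\delta_u-\delta_{\ell_s})=\ell_s(0)-u(0)-(t-t')\delta_{\ell_s},\qquad 1\le t-t'\le p_u .$$

As $\delta_u\ne\delta_{\ell_s}$, two such times $t$ for the same pair $(u,s)$ differ by at most $p_u\|\delta_{\ell_s}\|_\infty$. Two increases caused by the same pair are at least $p_u$ apart. So each pair causes at most $\|\delta_{\ell_s}\|_\infty+1$ increases, and $J$ can be taken to be the sum of these bounds. ∎

### Proof of Lemma 10

(T1) holds iff the minimal polynomial of $H$ is a power of its variable times a product of distinct cyclotomic polynomials.

For (T2), write $R_{uv}=F/Q$ in lowest terms. If $Q$ is constant, the condition holds. Otherwise, we claim that it holds iff $p_v$ is finite and both of the following are true:

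- Up to a scalar, $Q=Q_1\cdots Q_k$, where $Q_j$ is a product of distinct cyclotomic polynomials in $X^{b_j}$. Here the $b_j\in\mathbb N^{m+1}$ are distinct primitive vectors whose supports contain that of $p_v$.
- $F$ lies in the ideal of $\mathbb Q[X_0,\dots,X_m]$ generated by $Q/Q_1,\dots,Q/Q_k$.

Given a representation as in (T2), group its fractions by the direction of $b$ and reduce each group to lowest terms. The resulting denominators are pairwise coprime, so their product is $Q$, and both conditions follow. Conversely, the conditions give $R_{uv}=\sum_jF_j/Q_j$, and $Q_j$ divides $1-X^{cb_j}$ for some $c$ with $cb_j\ge p_v$. Both conditions can be checked by factorization and Gröbner bases.

For (T3), treat the coefficients of $w^*$ as unknowns. The residue class of $(\theta,t)$ determines that of $(\theta,t-p_u(\theta))$. So on each class, the requirements are identities between affine functions. Comparing coefficients yields a finite linear system over $\mathbb Q$. ∎

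### Proof of Lemma 11

Given $z$, choose the first piece containing it and the lexicographically least $\theta$ with $z=z(\theta)$. This choice is Presburger-definable. Rational coefficients are harmless, since we can clear denominators and apply $\mathsf{div}$ at the end.

The difference $w-w^*$ solves (Delay) with $f=0$ and data $g'=g-w^*$, which are given by terms. Their short part $\sigma'$ satisfies $H^N\sigma'=0$ by (T3). By (Series), it remains to express the coefficient of $Y^t$ in $R^\theta G'$.

For a long node $v$, we use (T2). Write $a,b,p_v$ also for their values at $\theta$. A summand $X^a$ contributes $g'_v(t-a)$ if $0\le t-a<p_v$, and $0$ otherwise. A summand $X^a/(1-X^b)$ contributes the sum of all $g'_v(t-a-jb)$ with $j\ge0$ and $0\le t-a-jb<p_v$. Since $b\ge p_v$, this sum equals

$$\mathbf{if}\ \big(t\ge a\ \wedge\ (t-a)\bmod b<p_v\big)\ \ g'_v((t-a)\bmod b)\ \ \mathbf{else}\ \ 0 .$$

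For the short nodes, $H^N\sigma'=0$ and (Short) give

$$R_{\bullet S}\,\sigma'=(I_{\bullet S}+R_{\bullet L}D_{LL}A_{LS})\sum_{j<N}X_0^jH^j\sigma'.\tag{1}$$

By (T2), each entry is a combination of series $X^a$ and $X^a/(1-X^b)$ whose coefficients are linear in $\sigma'$. Such a summand contributes its coefficient if $t=a$, or if $t\ge a$ and $(t-a)\bmod b=0$, respectively. ∎

### Proof of Theorem 12

The statement that all depths are below $\kappa$ is a Presburger sentence, so we can find such a $\kappa$ by search. By a case distinction, we may fix the type of $z$.

Let $w^0=0$. Define $w^{k+1}$ by (Delay) at all positions that are not overridden, with the initial cell contents as data. At an overridden position with last write $(t',s)$, let its value be $r_s$, evaluated on $w^k(t')$ and $z+t'd$. By Lemma 6(a) and induction on $k$ and then $t$, the sequence $w^k$ agrees with $\mathit{val}$ at all positions of depth below $k$. Hence $w^\kappa=\mathit{val}$.

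Assume that $w^k$ is given by terms. We construct terms for $w^{k+1}$ on $[t_j..t_{j+1})$ by induction on $j$. By Lemma 6(b), on this interval $w^{k+1}(t)$ is the solution of $\mathcal D(z+t_jd)$ at time $t-t_j$, for the data $g_u(\tau)=w_u^{k+1}(t_j+\tau)$ with $\tau<p_u$. Each of these data is

- an overridden value, which is computed from $w^k$, or
- the initial content of a cell, or
- computed by (Delay) from $w^{k+1}$ at time $t_j+\tau-p_u<t_j$.

So the data are given by terms, and Lemma 11 completes the induction.

Finally, the last write $(t',s)$ to $x[\vec c]$ before iteration $n$ is Presburger-definable. The closed form is $r_s$, evaluated on $\mathit{val}(t')$ and $z+t'd$, if this write exists. Otherwise it is $x[\vec c]$. ∎

### Proof of Lemma 14

(a) Assume $C\ge1$, and choose $x_0$ such that $x(x-1)(x-2)>2Cx^2$ for all $x\ge x_0$. For $k,q\in\mathbb N$, we claim that $q=k^2$ iff there are $h,x,y,w$ with

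$$\mathcal G(x,y),\quad 0\le w\le y,\quad h>0,\quad k+1\mid h,\quad k+2\mid h,\quad x>h+q+x_0,$$
$$x\mid w,\quad x-1\mid w-k,\quad x-2\mid w-2k,\quad x-k\mid w-q .$$

Assume these constraints. Then $h\ge(k+1)(k+2)$, so $x-k>k^2+q$. The number $w-kx$ is divisible by $x$, $x-1$, and $x-2$, whose least common multiple is at least $x(x-1)(x-2)/2$. As $|w-kx|\le Cx^2$, we get $w=kx$. The last constraint now gives $x-k\mid k^2-q$, so $q=k^2$.

Conversely, $y/x\le Cx$ holds on $\mathcal G$, so $x$ is large whenever $y/x$ is large. Hence there are pairs in $\mathcal G$ with $y\ge kx$ and arbitrarily large $x$, and we can take $w=kx$. Multiplication is definable from squaring.

(b) First let $\alpha$ be unbounded, without loss of generality from above. Define

$$\mathcal G(x,y)\iff x>0\wedge\exists\pi\,\exists x'>0.\ \mathcal M(\pi,x',x)\wedge\mathcal M(\pi,x,y).$$

Then $y=x^2/x'\le x^2$. Taking $x'=P^2$ shows that $y/x$ attains every positive value of $\alpha$. So (a) applies.

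If $\alpha$ is bounded, then $\alpha'(\pi,\pi')=1/(\alpha(\pi)-\alpha(\pi'))$ is unbounded on the pairs with $\alpha(\pi)>\alpha(\pi')$. The relation

$$x>0\wedge y>0\wedge\exists y_1,y_2.\ \mathcal M(\pi,y,y_1)\wedge\mathcal M(\pi',y,y_2)\wedge x=y_1-y_2$$

satisfies the hypothesis for $\alpha'$. Indeed, if $P$ and $P'$ belong to $\pi$ and $\pi'$, then the integer $(\alpha(\pi)-\alpha(\pi'))PP'$ works for the pair. So the unbounded case applies. ∎

### Proof of Lemma 15

The nodes introduced for constant lags are time shifts of original nodes, so it suffices to consider the original ones. Call $\theta$ *separated up to $t$* if, from $z(\theta)$, no cell is addressed by accesses of different strides during the iterations $0,\dots,t$. This is a Presburger condition. Since $z_m=d$, it holds whenever $\theta_m$ is large enough compared to $t$ and the other parameters.

Let $\theta$ be separated up to $t$. Then no position up to time $t$ is overridden. Moreover, the cells $u'(\tau)$ with $\tau\le t$ and $\tau<p_{u'}$ are pairwise distinct, by separation and the minimality of lags. The following program therefore computes $w_u(t)$, by Lemma 6(a).

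1. For each access $u'$, clear the cells $u'(0),\dots,u'(t)$. To do so, set the first to $0$ and, if $\delta_{u'}\ne0$, run a copy loop with stride $\delta_{u'}$.
2. If $\tau_0\le t$, store $h$ in $v(\tau_0)$. Then copy $v(\tau-e)$ to $v(\tau)$ for $\tau=\tau_0+e,\dots,\min(\tau_1,t)$. If $\delta_v=0$, this range is empty.
3. Run $B$ for $t$ iterations from $z(\theta)$ and read $u$.

For arbitrary $\theta$, let $w^T$ be the solution for the same probe after adding $T$ to $\theta_m$. This leaves the lags unchanged and adds $Tf'$ to $f$. So $w^T$ is affine in $T$, and $w=2w^T-w^{2T}$. It remains to guess a $T\ge0$ for which both shifted parameters are separated up to $t$.

If all arities are at most $1$, the copy loop with $\delta=1$ suffices. Step 1 can then clear an interval containing all relevant cells, and step 2 can copy with distance $e|\delta_v|$ from the least to the greatest cell of the probe. ∎

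### Proof of Theorem 16

We use the following result [4, Thm. 1.3]. Suppose that the non-zero coefficients of a rational power series over $\mathbb Q$, in several variables, lie in a finitely generated multiplicative group. Then its support is a finite disjoint union of sets $a+\mathbb Nb_1+\dots+\mathbb Nb_k$ with linearly independent periods $b_j$. On each of them, the coefficient at $a+\sum n_jb_j$ has the form $c_0c_1^{n_1}\cdots c_k^{n_k}$.

If the coefficients are bounded integers, then $c_1,\dots,c_k\in\{\pm1\}$. After splitting by the parities of the $n_j$, the coefficient is *constant* on each set.

Assume that $B$ is not wild. We show that it is tame.

**Step 1: $B$ is affine.** Suppose that $r_s$ has degree at least $2$. Choose integer values $\zeta$ for the counters and $y_u$ for the accesses at which the top-degree part of $r_s$ does not vanish. We can also require $M\zeta\ne M'\zeta$ for any two accesses to the same array with matrices $M\neq M'$.

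For large $x$ and $z=x\zeta$, distinct accesses address distinct cells. Store $xy_u$ in each cell $u(0)$, run one iteration, and read the cell $\ell_s(0)$. For large $x$, this defines a polynomial in $x$ of degree at least $2$. Taking finite differences defines a quadratic polynomial. Its absolute value contradicts Lemma 14(a).

From now on, we fix a piece.

**Step 2: Bounded sums.** There is a $K\in\mathbb N_{>0}$ such that

$$\Big|\sum_{\tau\in\mathcal I}[Y^\tau]R_{uv}^\theta\Big|\le K\tag{2}$$

for all $u,v,\theta$ and all finite arithmetic progressions $\mathcal I\subseteq\mathbb N$ with $\max\mathcal I-\min\mathcal I<p_v(\theta)$.

To see this, let $t=\max\mathcal I$ and take the probe at $v$ with the value $h$ on $t-\mathcal I$. By (Series), the results $w_u(t)$ for $h$ and for $0$ differ by $h$ times the sum in (2). By Lemmas 15 and 14(b), this sum takes only finitely many values.

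**Step 3: (T1) holds and $EA_{SL}=0$.** If all $\theta_i$ exceed $j\ge1$, then

$$[Y^j]R^\theta_{SS}=H^j\qquad\text{and}\qquad[Y^j]R^\theta_{SL}=H^{j-1}A_{SL}.$$

By (2) for singletons, the powers of $H$ are bounded, which gives (T1). Now take $\mathcal I=\{N+1,2N+1,\dots,(K+1)N+1\}$ and large $\theta_i$. The sums in (2) are then the entries of the integer matrix $(K+1)EA_{SL}$. Hence $EA_{SL}=0$.

Therefore $Q=\sum_{j\ge0}X_0^{j+1}H^jA_{SL}$ is a polynomial matrix, and $(I-DA)R=I$ yields

$$R_{SL}=QR_{LL},\qquad R_{LL}=\sum_{j\ge0}\big(D_{LL}(A_{LS}Q+A_{LL})\big)^j.\tag{3}$$

**Step 4: Recovering multivariate coefficients.** Fix a node $u$ and a long node $v$. Let $\rho(k)$ be the coefficient of $X^k$ in $R_{uv}$, and let $|k|=k_1+\dots+k_m$, which omits $k_0$. Every monomial of the $j$-th summand in (3) has $|k|\ge j$. So we have:

$$\text{for each }j,\text{ only finitely many }k\in\operatorname{supp}\rho\text{ satisfy }|k|\le j.\tag{4}$$

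Call $\theta$ *faithful* for a finite set $Z\subseteq\operatorname{supp}\rho$ if $k(\theta)\ne k'(\theta)$ for all $k\in Z$ and $k'\in\operatorname{supp}\rho\setminus\{k\}$. In this case, $[Y^{k(\theta)}]R^\theta_{uv}=\rho(k)$ for all $k\in Z$.

For every such $Z$ there is an $\eta\in\mathbb N^m$ such that $\theta=\eta+(T,\dots,T)$ is faithful for all large $T$. Indeed, let $Z'$ consist of all $k'\in\operatorname{supp}\rho$ with $|k'|\le\max_{k\in Z}|k|$. By (4), it is a finite set of distinct affine functions, so they take distinct values at some $\eta$. We have $k(\theta)=k(\eta)+T|k|$. Once $T>\max_{k'\in Z'}k'(\eta)$, an equality $k(\theta)=k'(\theta)$ with $k\in Z$ forces $|k|=|k'|$, and then $k=k'$.

Applying (2) to singletons gives $|\rho(k)|\le K$. By the result cited above, $\operatorname{supp}\rho$ is a finite disjoint union of linear sets with independent periods, on each of which $\rho$ is a non-zero constant. Every period $b$ satisfies $|b|>0$ by (4). It also satisfies $b_0>0$, as $R_{uv}\in\mathbb Z[X_1,\dots,X_m][[X_0]]$.

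**Step 5: (T2) holds.** Suppose that one of these sets has a base $a$ and two periods $b,b'$. Let

$$Z=\{\,a+j\,|b'|\,b+(K-j)\,|b|\,b'\ :\ 0\le j\le K\,\}.$$

This is an arithmetic progression of $K+1$ distinct points $k$, all with the same $|k|$. For $\theta=\eta+(T,\dots,T)$ as in Step 4, their values $k(\theta)$ form an arithmetic progression whose diameter does not depend on $T$. For large $T$, the diameter is below $p_v(\theta)$, as $v$ is long. The sum in (2) then has absolute value at least $K+1$, a contradiction.

So each of the sets is a point or a ray $a+\mathbb Nb$. If $p_v=\infty$, there is no ray, since a faithful $\theta$ for its first $K+1$ points would violate (2).

Let $p_v$ be finite. Suppose that $(p_v)_i>0$ for some $i\ge1$, but some ray has $b_i=0$. Among these rays, choose one with minimal $a_i$. Then only finitely many $k'\in\operatorname{supp}\rho$ have $k'_i<a_i$.

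Let $\eta$ be faithful for $Z=\{a+jb:0\le j\le K\}$, and obtain $\theta$ by adding $T$ to $\eta_i$. Then $k(\theta)=k(\eta)+Tk_i$. For large $T$, no point of the support with $k'_i\ne a_i$ has the same value as a point of $Z$. Points with $k_i'=a_i$ are separated from those of $Z$ by $\eta$. So $\theta$ is faithful for $Z$. The diameter $Kb(\eta)$ does not depend on $T$, whereas $p_v(\theta)\ge T$. This again contradicts (2).

Hence the period of every ray has a multiple that is componentwise at least $p_v$. Splitting the rays accordingly gives (T2).

**Step 6: There are finitely many slopes.** Let $w$ be the solution for $\theta$ with short data $\sigma$ and long data $0$. By (T1), (T2), and (Short), the entries of $R$ have a common denominator $(1-X_0^N)\prod_b(1-X^b)$, where $b$ ranges over the vectors from (T2). Let $P(\theta)$ be the least common multiple of $N$ and all $b(\theta)$. All poles of $R^\theta$ are $P(\theta)$-th roots of unity. They are simple, since the coefficients of $R^\theta$ are bounded by (2).

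The series $\sum_tf(\theta,t)Y^t$ is a polynomial of degree at most $1$, divided by $(1-Y)^2$. So (Series) has a pole of order at most $3$ at $1$, and its other poles are simple. The degree of its polynomial part is below some affine function $t_*(\theta)$ with coefficients in $\mathbb N$. Partial fractions give

$$w(t)=\mu t^2+\alpha t+\beta(t)\qquad\text{for }t\ge t_*(\theta),$$

with rational vectors $\mu,\alpha$ and a $P(\theta)$-periodic $\beta$. As the coefficients of $R^\theta$ are bounded, $\mu$ and $\alpha$ do not depend on $\sigma$.

For $\sigma=0$, the function $(\theta,t)\mapsto w_u(t)$ is $B$-definable by Lemma 15. If $\mu_u\neq0$ for some $\theta$, then the graph of $t\mapsto|w_u(t)|$ for this $\theta$ contradicts Lemma 14(a). So $\mu=0$. Consequently,

$$w_u(t_*(\theta)+x)-w_u(t_*(\theta))=\alpha_u(\theta)\,x$$

for every $x>0$ that is divisible by $N$ and by all $b(\theta)$. This condition on $x$ is $B$-definable. By Lemma 14(b), $\alpha(\theta)$ takes only finitely many values.

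**Step 7: The period can be reduced to $N$.** Extend $\beta$ periodically to $\mathbb Z$. Inserting $\alpha t+\beta(t)$ into (Delay) gives, for all $u$ of finite lag and all $t\in\mathbb Z$,

$$\alpha_u=(A\alpha+f')_u,\qquad\beta_u(t)=\big(A\beta(t-p_u(\theta))+f(\theta,0)\big)_u-p_u(\theta)\,\alpha_u.\tag{5}$$

Conversely, (5) implies that $\alpha t+\beta(t)$ satisfies the second line of (Delay) on $\mathbb Z$.

Let $\Delta(t)=E(w_S(t)-\alpha_St-\beta_S(t))$. Since $EA_{SL}=0$, we have $\Delta(t+1)=H\Delta(t)$ for $t\ge0$. As $H^NE=E$, the function $\Delta$ is $N$-periodic. It vanishes for large $t$, so

$$E\beta_S(0)=E\sigma.\tag{6}$$

Similarly, (5) shows that $E\beta_S(t+1)-HE\beta_S(t)$ is constant. Hence $E\beta_S(t+N)-E\beta_S(t)$ is constant, and this constant is $0$ because $\beta$ is periodic. Thus every shift $t\mapsto\beta(t+jN)$ satisfies (5) and (6). So does the average of these shifts over $0\le j<P(\theta)/N$, and this average is $N$-periodic.

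**Step 8: (T3) holds.** Fix a residue class $\Theta\subseteq\mathbb N^m$ modulo $N$ and one of the finitely many slopes $\alpha$. For $\theta\in\Theta$ and $N$-periodic $\beta$, the conditions (5) and (6) are a linear system in $\beta(0),\dots,\beta(N-1)$. Its matrix depends only on $\Theta$, and its right-hand side is affine in $(\theta,\sigma)$. So the rational $(\theta,\sigma)$ for which this system is solvable form an affine subspace or the empty set.

By Step 7, these finitely many sets cover $\Theta\times\mathbb Z^S$. This set is not contained in a finite union of proper affine subspaces. Hence for one $\alpha$ the system is always solvable, and so it has a solution $\beta$ that is affine in $(\theta,\sigma)$. Setting $w^*=\alpha t+\beta(t)$ on each class $\Theta$ gives (T3). ∎

### Proof of Theorem 17 and Corollary 18

We first show that safety is decidable for programs whose bodies have given closed forms. It suffices to consider each of the finitely many ways to resolve the non-deterministic choices between subprograms. Execute the resulting sequence symbolically. For each loop, introduce a fresh $n\ge0$, apply the closed form, and add the Presburger condition

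$$\neg\psi(z+nd)\ \wedge\ \forall t\in[0..n).\ \psi(z+td).\tag{7}$$

After quantifier elimination, we obtain a quantifier-free condition on terms.

Name all subterms by fresh variables. Remove the array reads, and require instead that reads of the same array at equal indices have equal values. Replace $r=e\bmod e'$ by

$$(e'\le0\wedge r=0)\ \vee\ (0\le r<e'\ \wedge\ e'\mid e-r).$$

The remaining operations are Presburger-definable. The result is an existential formula over the integers with addition, order, and divisibility. Satisfiability of such formulas is decidable [5, 17].

Copy loops are steady, and they are tame by Cor. 19, whose proof below is independent. So Thm. 12 gives 1 ⇒ 2, and the procedure above gives 2 ⇒ 3. As closed forms are computable, a single algorithm works for all steady tame bodies.

If $B$ is wild, then solvability of Diophantine equations reduces to unsafety, and the former is undecidable [18]. This gives 3 ⇒ 4. Thm. 16 gives 4 ⇒ 1, and Lemma 10 gives decidability of the conditions.

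For Cor. 18, every way to resolve the choices in a program of this reduction is described by a conjunction of $\mathcal L$-formulas. So a decision procedure for $\mathcal L$ would decide solvability of Diophantine equations. ∎

### Proof of Corollary 19

Each row of $A$ is zero or a unit vector, and $f_u\neq0$ only in zero rows. So $A$ describes a partial function on the nodes, and (T1) holds. Following this function from $u$ shows that $R_{uv}$ is $0$, a monomial, or $X^a/(1-X^b)$, where $b$ is the sum of the lags on a cycle through $v$. This gives (T2).

For (T3), on each cycle of short nodes let $w^*$ be the periodic solution with data $\sigma$. Its period divides $N$. Let $w^*$ be $0$ on all other cycles and on nodes of infinite lag, and define it by the second line of (Delay) on the remaining nodes. Since $E\sigma$ depends only on the entries of $\sigma$ on cycles of short nodes, $Ew^*_S(\theta,\sigma,0)=E\sigma$. ∎

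### Proof of Theorem 20

Let $\gamma$ be inert. By the proof of Lemma 11, and by (1) in particular, every solution satisfies

$$\sum_t\gamma\,(w(t)-w^*(t))\,Y^t=\gamma_S\sum_{j<N}Y^jH^j\sigma'.$$

So $\gamma w(t)$ is a Presburger-definable function of $\theta$, $\sigma$, and $t$.

By Lemma 6, on each interval $[t_j..t_{j+1})$ the sequence $\mathit{val}$ is a shifted solution of $\mathcal D(z+t_jd)$. Its short data are finitely many values of $\mathit{val}$. They do not depend on $t$, and they are given by terms by the proof of Thm. 12. After naming them by fresh variables, (7) is again a Presburger formula, and the procedure above applies.

Now let $\gamma R_{\bullet L}\neq0$ on some piece. By Thm. 17, $B$ is not wild, so (3) holds. Thus $\gamma R_{\bullet L}=(\gamma_SQ+\gamma_L)R_{LL}$. Choose a long node $v$ for which the entry $\sum_jq_jX_0^j$ of $\gamma_SQ+\gamma_L$ is non-zero, and let $j_0$ be minimal with $q_{j_0}\ne0$. If all $\theta_i$ exceed $t$ and all data except $g_v$ vanish, then

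$$\gamma w(t)=\gamma_0(\theta,t)+\sum_{j\le t}q_j\,g_v(t-j),$$

where $\gamma_0$ is the value for zero data. In this range, $\gamma_0$ is Presburger-definable. Indeed, in the proof of Lemma 11, only the finitely many monomials of $R_{\bullet L}$ and of (1) that are powers of $X_0$ contribute, and $g'=-w^*$.

Given $k,h\in\mathbb N$, let $n=k+j_0$ and run the following program.

1. Guess a $\theta$ that is separated up to $n$ and has all $\theta_i>n$. Clear the relevant cells as in Lemma 15.
2. Let $a$ be a fresh array with arbitrary content. Store $a[\tau+1]-a[\tau]-h$ in $v(\tau)$ for $0\le\tau<k$. This loop reads only $a$ and writes another array, so it is steady and has a closed form. Hence it is tame.
3. Run $B$ from $z(\theta)$ with the guard $t<n\wedge\gamma=\gamma_0(\theta,t)$, where $t$ is determined by the counters. Assume $t=n$ afterwards.

This run is complete iff $g_v(\tau)=0$ for all $\tau<k$, i.e., iff $a[\tau+1]=a[\tau]+h$ for all $\tau<k$. Such an array $a$ exists, and then $a[k]-a[0]=k\cdot h$. So multiplication is definable, and safety is undecidable by [18]. ∎
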